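\documentclass{amsart}
\usepackage{amssymb}
\usepackage[all,cmtip]{xy}

\newcommand{\bF}{\mathbb{F}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bZp}{\mathbb{Z}_{p}}
\newcommand{\bQp}{\mathbb{Q}_{p}}
\newcommand{\phat}{^{\scriptscriptstyle\wedge}_{p}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Fib}{Fib}
\DeclareMathOperator{\coker}{coker}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}

\begin{document}

\title[Eigenspectra of the fiber of the cyclotomic trace]
{The eigenspectra of the fiber of the cyclotomic trace by counting degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $p$ be an odd prime. Blumberg and Mandell identified the $p-1$
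eigenspectra of the fiber of the cyclotomic trace for the sphere spectrum
with covers of Anderson duals of the eigenspectra of $L_{K(1)}K(\mathbb Z)$.
We give a short proof of their theorem. The torsion subgroup of a homotopy
group of positive degree belongs to a single eigenspectrum, as does the
torsion-free quotient, and this forces the duality map to match up the
summands. We also correct the choice of cover for one eigenspectrum.
\end{abstract}

\maketitle

\section{Introduction}

The fiber of the cyclotomic trace is the part of the algebraic $K$-theory of
the sphere spectrum that topological cyclic homology does not see. It is an
arithmetic object. Fix an odd prime $p$. By Dundas~\cite{Dundas}, the square
\begin{equation}\label{eq:square}
\begin{gathered}
\xymatrix{
K(\bS)\phat\ar[r]\ar[d]_{\tau}&K(\bZ)\phat\ar[d]^{\tau}\\
TC(\bS)\phat\ar[r]&TC(\bZ)\phat}
\end{gathered}
\end{equation}
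is homotopy cartesian, so the traces for $\bS$ and $\bZ$ have the same fiber.
Rognes~\cite{Rognes} determined this fiber at regular primes.

Blumberg and Mandell proved two general results about it.
In~\cite[5.3]{BM-KSpi} they decomposed~\eqref{eq:square} into a wedge of
homotopy cartesian squares indexed by $i\in\bZ/(p-1)$, whose corners
$\epsilon_{i}(-)$ are called eigenspectra. In~\cite{BM-ktpd} they showed
that the $K(1)$-localization of the whole fiber is
$\Sigma^{-1}I_{\bZp}L_{K(1)}K(\bZ)$, where $I_{\bZp}$ is $\bZp$-Anderson
duality. The localized fiber thus has two wedge decompositions, one coming
from the square and one dual to the decomposition of $K(\bZ)\phat$, and
neither result says how they are related. The main theorem
of~\cite{BM-eig} supplies the relation. The purpose of this paper is to give
a simpler proof of it.

\begin{thm}\label{thm:main}
Let $i\in\bZ/(p-1)$. The fiber of
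$\epsilon_{i}\tau\colon\epsilon_{i}K(\bS)\phat\to\epsilon_{i}TC(\bS)\phat$
is canonically weakly equivalent to a cover of
\[
\Sigma^{-1}I_{\bZp}L_{K(1)}(\epsilon_{p-i}K(\bZ)\phat),
\]
namely the $(-3)$-connected cover if $i\neq1$ and the connective cover if
$i=1$. For $i=1$ these two covers differ by a single homotopy group, a copy
of $\bZp$ in degree~$-1$.
\end{thm}

The statement in~\cite[1.1]{BM-eig} uses the $(-3)$-connected cover for all
$i$. The last sentence of Theorem~\ref{thm:main} shows that this is false for
$i=1$: the extra group is dual to the unit of $K(\bZ)$, while the fiber of the
trace has $\pi_{-1}=0$. The slip is only in the formulation. The connective
summand is the one that appears in~\cite[\S2]{BM-eig} and in the application
by Blumberg, Mandell, and Yuan~\cite[\S4]{BMY}.

The proof in~\cite[\S2,\,\S4]{BM-eig}, the only earlier one we know, works by
showing that three families of groups of maps in the stable category vanish.
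It resolves the summands of $L_{K(1)}K(\bZ)$ by wedges of Adams summands,
following Dwyer and Mitchell~\cite{DM}, and dualizes the resolutions using the
Anderson self-duality of the Adams summand. Two indices need separate
treatment. One uses the vanishing of an eigenspace of the class groups in the
cyclotomic tower, and the other uses the theorem~\cite[4.4]{BM-KSpi} that the
trace is an equivalence on a certain summand.

We start from the same splitting and the same unsplit duality, but replace all
of these steps with a count of degrees. In both decompositions, the $i$th
summand has its positive-degree homotopy in degrees $2i-3$, $2i-2$, and $2i-1$
modulo $2p-2$. Neighboring ranges overlap. However, the group at the bottom
of a range is torsion and the group at the top is torsion free, so the overlap
disappears once torsion subgroups and torsion-free quotients are considered
separately. It follows that \emph{every} equivalence between the two wedges
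has equivalences as its diagonal entries. The argument is the same for all $i$
and uses nothing about the construction of the duality map.

The degrees in which the eigenspectra of $K(\bZ)$ have homotopy are already
noted in~\cite[\S2]{BM-eig}. The device of treating torsion as if it sat half
a degree away from the torsion-free part, which is well suited to duality, is
borrowed from the theory of $t$-structures; see
Beilinson--Bernstein--Deligne~\cite[3.3]{BBD} and Kashiwara~\cite{Kashiwara}.

Section~\ref{sec:review} states the results we quote, and
Section~\ref{sec:match} contains the argument just described.
Section~\ref{sec:proof} finishes the proof by determining the covers.
Section~\ref{sec:choice} deduces from the uniqueness of the splitting of
$L_{K(1)}K(\bZ)$ that the equivalences do not depend on the homotopies used to
split the square.

\subsection*{Conventions}
We write $q=2p-2$, so that $q\geq4$. Congruences between degrees are modulo
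$q$, and indices of summands lie in $\bZ/(p-1)$; in particular $p-i=1-i$. We
abbreviate $L_{K(1)}$ to $L$ and $\Sigma^{-1}I_{\bZp}$ to $D$, and write
$[-,-]$ for maps in the stable category.

Let $J=L\bS$ and let $j$ be its connective cover. The group $\pi_{n}J$ is
$\bZp$ for $n=0,-1$, is finite for the other $n\equiv-1$, and is zero
otherwise. Let $\ell$ be the connective $p$-complete Adams summand, so that
$\pi_{*}\ell=\bZp[v_{1}]$ and $\pi_{*}L\ell=\bZp[v_{1}^{\pm1}]$ with
$|v_{1}|=q$. Citations of~\cite{BM-eig} refer to the arXiv version.

\section{A review of the splitting and the duality map}\label{sec:review}

In this section, we fix notation and collect the inputs to the proof. None of
them relies on~\cite{BM-eig}.

Write $K=K(\bZ)\phat$ and $T=TC(\bZ)\phat$, with eigenspectra
$K_{i}=\epsilon_{i}K$ and $T_{i}=\epsilon_{i}T$. Let $F$ be the fiber of
$\tau\colon K\to T$ and let $F_{i}$ be the fiber of $K_{i}\to T_{i}$. The
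splitting of~\eqref{eq:square} gives $F\simeq\bigvee F_{i}$. Since the $i$th
square is homotopy cartesian, $F_{i}$ is also the fiber in
Theorem~\ref{thm:main}.

The eigenspectra are constructed in~\cite[\S2,\,\S5]{BM-KSpi}, where they are
numbered so that
\begin{equation}\label{eq:degrees}
\pi_{n}LK_{i}=0=\pi_{n}LT_{i}
\qquad\text{if $n\neq0$ and $n\not\equiv2i-2,\ 2i-1$.}
\end{equation}
For $T$, the calculation of B\"okstedt and Madsen~\cite{BoM} (in the form
given in~\cite[\S2]{BM-KSpi}) says that
\begin{equation}\label{eq:TC}
T_{0}\simeq j\vee\Sigma^{-1}\ell,\qquad
T_{1}\simeq\Sigma j\vee\Sigma^{2p-1}\ell,\qquad
T_{i}\simeq\Sigma^{2i-1}\ell\quad(2\leq i\leq p-2),
\end{equation}
with $j$ included by the unit. The maps $K\to LK$ and $T\to LT$ are
isomorphisms on $\pi_{n}$ for $n\geq2$. For $K$ this is the
Quillen--Lichtenbaum conjecture, now a theorem~\cite[VI.8.2]{Weibel}, and for
$T$ it is visible in~\eqref{eq:TC}.

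Hesselholt and Madsen~\cite[Th.~D, Add.~6.2]{HM} identify $K(\bZp)\phat$ with
the connective cover of $T$, compatibly with the maps from $K$. By Quillen's
localization sequence, inverting $p$ in $\bZ$ or $\bZp$ changes $p$-completed
$K$-theory only by the $K(1)$-acyclic spectrum $K(\bF_{p})\phat\simeq H\bZp$.
We may therefore identify $L\tau$ with the completion map
\[
\kappa\colon LK(\bZ[1/p])\longrightarrow LK(\bQp),
\]
and $LF$ with $\Fib(\kappa)$. For $R=\bZ[1/p]$ or $\bQp$, Thomason's descent
spectral sequence~\cite[4.1]{Thomason} gives natural isomorphisms and exact
sequences
\begin{equation}\label{eq:descent}
\begin{gathered}
\pi_{2w-1}LK(R)\cong H^{1}(R;\bZp(w)),\\
0\to H^{2}(R;\bZp(w+1))\to\pi_{2w}LK(R)\to H^{0}(R;\bZp(w))\to0.
\end{gathered}
\end{equation}
These continuous \'etale cohomology groups are finitely generated over $\bZp$,
and $H^{0}(R;\bZp(w))=0$ for $w\neq0$ because the cyclotomic character has
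infinite image.

For a spectrum $X$ whose homotopy groups are finitely generated $\bZp$-modules,
Anderson duality comes with a natural exact sequence
\begin{equation}\label{eq:uct}
0\to\Ext_{\bZp}(\pi_{-n-2}X,\bZp)\to\pi_{n}DX\to
\Hom_{\bZp}(\pi_{-n-1}X,\bZp)\to0,
\end{equation}
and $X\to DDX$ is a weak equivalence. The unsplit duality theorem is the case
of the field $\bQ$ in the main theorem of~\cite{BM-ktpd}.

\begin{thm}[Blumberg--Mandell~\cite{BM-ktpd}]\label{thm:duality}
There is a canonical weak equivalence $\delta\colon LF\to DLK$.
\end{thm}

\section{Matching the summands}\label{sec:match}

In this section, we prove the $K(1)$-local form of Theorem~\ref{thm:main}.

\begin{thm}\label{thm:local}
For every $i$, the composite
\[
\delta_{i}\colon LF_{i}\longrightarrow LF\xrightarrow{\ \delta\ }DLK
\longrightarrow DLK_{1-i}
\]
of the inclusion, the duality map, and the projection is a weak equivalence.
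\end{thm}

For a spectrum $X$, let $t_{n}X$ be the torsion subgroup of $\pi_{n}X$ and let
$f_{n}X=\pi_{n}X/t_{n}X$. Both are additive functors on the stable category.

\begin{defn}
A spectrum $X$ is \emph{of class $i$} if for all $n>0$,
\begin{align*}
t_{n}X&=0\quad\text{unless $n\equiv2i-3$ or $2i-2$,}\\
f_{n}X&=0\quad\text{unless $n\equiv2i-2$ or $2i-1$.}
\end{align*}
\end{defn}

\begin{lem}\label{lem:diagonal}
For each $i\in\bZ/(p-1)$, let $A_{i}$ and $B_{i}$ be $K(1)$-local spectra of
class $i$. If $g\colon\bigvee A_{i}\to\bigvee B_{i}$ is a weak equivalence,
then so is each diagonal entry $g_{i}\colon A_{i}\to B_{i}$.
\end{lem}

\begin{proof}
Let $n>0$ and let $h$ be $t_{n}$ or $f_{n}$. The pairs $\{2i-3,2i-2\}$
partition $\bZ/q$, and so do the pairs $\{2i-2,2i-1\}$. Hence there is an
index $k$ such that $hA_{i}=hB_{i}=0$ for all $i\neq k$. Then $h(g_{k})=h(g)$
is an isomorphism, and each other $h(g_{i})$ is a map between zero groups. By
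the five lemma, every $g_{i}$ is an isomorphism on $\pi_{n}$ for $n>0$.

The cofiber $C$ of $g_{i}$ is thus $K(1)$-local with homotopy groups bounded
above. The Adams self-map of the Moore spectrum makes the mod $p$ homotopy
groups of a $K(1)$-local spectrum periodic, so those of $C$ vanish. Since $C$
is $p$-complete, it is trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
The spectra $LF_{i}$ and $DLK_{1-i}$ are retracts of $LF$ and hence
$K(1)$-local. By the lemma, it is enough to show that both are of class $i$.
Let $n>0$.

Take $X=LK_{1-i}$ in~\eqref{eq:uct}. The $\Ext$ term is finite and the $\Hom$
term is torsion free, so they are $t_{n}DX$ and $f_{n}DX$.
By~\eqref{eq:degrees}, the negative homotopy groups of $X$ lie in degrees
congruent to $1-2i$ or $-2i$. The $\Ext$ term therefore vanishes unless
$n\equiv2i-3$ or $2i-2$, and the $\Hom$ term vanishes unless $n\equiv2i-2$ or
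$2i-1$. So $DLK_{1-i}$ is of class $i$.

For $LF_{i}$, we apply~\eqref{eq:degrees} to the exact sequence
\[
\pi_{n+1}LT_{i}\longrightarrow\pi_{n}LF_{i}\longrightarrow\pi_{n}LK_{i}
\xrightarrow{\ \kappa\ }\pi_{n}LT_{i}.
\]
It shows that $\pi_{n}LF_{i}=0$ unless $n\equiv2i-3$, $2i-2$, or $2i-1$. We
need the group to be torsion in the first case and torsion free in the last.

If $n\equiv2i-3$, then $\pi_{n}LK_{i}=0$, so $\pi_{n}LF_{i}$ is a quotient of
$\pi_{n+1}LT_{i}$. This group is finite by~\eqref{eq:TC}, because $n+1$ is
even and positive.

If $n\equiv2i-1$, then $\pi_{n+1}LT_{i}=0$, so $\pi_{n}LF_{i}$ embeds in the
kernel of $\pi_{n}\kappa$. Write $n=2w-1$ with $w>0$. For $R=\bZ[1/p]$ or
$\bQp$ we have $H^{0}(R;\bZp(w))=0$, so the Bockstein maps
$H^{0}(R;\bZ/p(w))$ isomorphically onto the subgroup of
$H^{1}(R;\bZp(w))\cong\pi_{n}LK(R)$ killed by $p$. The restriction
\[
H^{0}(\bZ[1/p];\bZ/p(w))\longrightarrow H^{0}(\bQp;\bZ/p(w))
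\]
is an inclusion of groups of Galois invariants. Thus the kernel of
$\pi_{n}\kappa$ has no element of order $p$ and is torsion free.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

In this section, we pass from $LF_{i}$ back to $F_{i}$. Granting the next
proposition, Theorem~\ref{thm:local} shows that the composite
\begin{equation}\label{eq:map}
d_{i}\colon F_{i}\longrightarrow LF_{i}\xrightarrow{\ \delta_{i}\ }DLK_{1-i}
\end{equation}
lifts uniquely to the cover named in Theorem~\ref{thm:main} and that the lift
is a weak equivalence. This lift is the canonical equivalence of the theorem.
The proposition also gives the theorem's last sentence.

\begin{prop}\label{prop:cover}
The map $F_{i}\to LF_{i}$ is a $(-3)$-connected cover for $i\neq1$ and a
connective cover for $i=1$. Moreover, $\pi_{-1}LF_{1}\cong\bZp$ and
$\pi_{-2}LF_{1}=0$.
\end{prop}

\begin{proof}
We have $\pi_{n}F=0$ for $n<-2$ by~\eqref{eq:TC}, and
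$\pi_{n}F\cong\pi_{n}LF$ for $n\geq2$ by the five lemma. In the four remaining
degrees, we claim that the homotopy groups are as follows, with the trace and
localization maps inducing the evident inclusions:
\[
\begin{array}{c|cccc}
n&-2&-1&0&1\\ \hline
\pi_{n}K&0&0&\pi_{0}J&0\\
\pi_{n}T&0&\pi_{-1}T_{0}&\pi_{0}J&U\\
\pi_{n}LK&0&\pi_{-1}J&\pi_{0}J&P\\
\pi_{n}LT&0&\pi_{-1}J\oplus\pi_{-1}T_{0}&\pi_{0}J\oplus\pi_{0}\Sigma J&P\oplus U.
\end{array}
\]
Here $J$ maps in by the unit, $\Sigma J$ is the summand of $LT_{1}$,
$U=(\bZp^{\times})\phat$, and $P$ is the $p$-completion of the subgroup
$p^{\bZ}$ of $\bQp^{\times}$.

By~\eqref{eq:descent} and Kummer theory, the last column consists of the
$p$-completed unit groups of $\bZ$, $\bZp$, $\bZ[1/p]$, and $\bQp$. The rest
of the first row is clear, and the rest of the second and fourth rows comes
from~\eqref{eq:TC}. This leaves $\pi_{n}LK$ for $n=0,-1,-2$.

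Let $R=\bZ[1/p]$. Its Picard group is zero and its Brauer group is $\bZ/2$, so
$H^{2}(R;\bZ/p(1))=0$. Its abelianized fundamental group is $\bZp^{\times}$ by
the Kronecker--Weber theorem, so $H^{1}(R;\bZp)\cong\bZp$ and
$H^{1}(R;\bZ/p)\cong\bZ/p$. By Tate's formula~\cite[I.5.1, II.2.9]{Milne},
$\sum_{s=0}^{2}(-1)^{s}\dim H^{s}(R;\bZ/p)=0$, and so $H^{2}(R;\bZ/p)=0$.
Since $H^{2}(R;\bZp(w))/p$ embeds in $H^{2}(R;\bZ/p(w))$, Nakayama's lemma
gives $H^{2}(R;\bZp(w))=0$ for $w=0,1$. Now~\eqref{eq:descent} shows that
$\pi_{-2}LK=0$, that $\pi_{0}LK$ is freely generated by the unit, and that
$\pi_{-1}LK\cong\bZp$. The unit $J\to LK$ has a retraction, because its
composite to $LT$ does. Hence $\pi_{-1}J\cong\bZp$ is a direct summand of
$\pi_{-1}LK\cong\bZp$ and must be all of it. This proves the claim.

The table shows that $\tau$ and $L\tau$ are injective on $\pi_{n}$ for
$-2\leq n\leq1$. In these degrees $\pi_{n}F\to\pi_{n}LF$ is therefore the map
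\[
\coker(\pi_{n+1}\tau)\longrightarrow\coker(\pi_{n+1}L\tau).
\]
For $n=1$ this is an isomorphism because localization does not change
$\pi_{2}K$ or $\pi_{2}T$. For $n=0$ it is the identity of $U$. For $n=-1$ it
is $0\to\pi_{0}\Sigma J\cong\bZp$, whose target lies in the summand $i=1$. For
$n=-2$ it is the identity of $\pi_{-1}T_{0}$, which lies in the summand $i=0$.
The proposition follows.
\end{proof}

\section{Independence of choices}\label{sec:choice}

Once the square~\eqref{eq:square} has been split, the maps~\eqref{eq:map}
involve no choices. The decomposition $F\simeq\bigvee F_{i}$ could still
depend on the homotopies that exhibit $\tau$ as a wedge of maps. In this
section, we check that this has no effect on the equivalences of
Theorem~\ref{thm:main}.

We use the uniqueness of the splitting of $LK$, in the form
\begin{equation}\label{eq:unique}
[LK_{a},LK_{b}]=0\qquad\text{for $a\neq b$.}
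\end{equation}
This comes with the construction of the splitting in~\cite[\S2]{BM-KSpi}. In
the notation used there, $K\simeq j\vee K^{\mathrm{red}}$ and
$LK^{\mathrm{red}}\simeq\bigvee Y_{a}$, with $LK_{0}=J\vee Y_{0}$ and
$LK_{a}=Y_{a}$ for $a\neq0$. It is shown there that $[Y_{a},Y_{b}]=0$ for
$a\neq b$ and that $[K^{\mathrm{red}},j]=0$. The latter group is
$\prod[Y_{a},J]$, since $K^{\mathrm{red}}$ is connective and $J$ is
$K(1)$-local. Finally, $[J,Y_{b}]=\pi_{0}Y_{b}=0$ by the table above.

\begin{prop}
The duality map $\delta$ is the wedge of the maps $\delta_{i}$. If a second
choice of homotopies gives a decomposition $F\simeq\bigvee F'_{i}$ and maps
$d'_{i}$, then the composite $c_{i}\colon F_{i}\to F\to F'_{i}$ is a weak
equivalence and $d'_{i}c_{i}=d_{i}$.
\end{prop}

\begin{proof}
For $k\neq i$, Theorem~\ref{thm:local}, double duality, and~\eqref{eq:unique}
give
\[
[LF_{k},DLK_{1-i}]\cong[DLK_{1-k},DLK_{1-i}]\cong[LK_{1-i},LK_{1-k}]=0,
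\]
which proves the first statement. The map $F\to LF\to DLK\to DLK_{1-i}$ makes
no reference to a decomposition of $F$. By the first statement, applied to the
second decomposition, it equals the projection to $F'_{i}$ followed by
$d'_{i}$. Restricting to $F_{i}$ gives $d_{i}=d'_{i}c_{i}$. Since $d_{i}$ and
$d'_{i}$ exhibit their sources as the same cover of $DLK_{1-i}$, the map
$c_{i}$ is a weak equivalence.
\end{proof}

\end{document}
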